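\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hypersurfaces with constant relative nullity]{Complete hypersurfaces of spheres with constant relative nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete embedded hypersurface of a sphere, with bounded second fundamental form and constant positive index of relative nullity, is either totally geodesic or a tube of radius $\pi/2$ over an embedded real, complex, quaternionic or octonionic projective plane. In the second case its dimension is $3$, $6$, $12$ or $24$. If the nullity is at least two, embeddedness need not be assumed. We also give two characterizations of the Cartan minimal hypersurfaces.
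\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $f:M^{n}\rightarrow \Sp^{n+1}$ has zero Gauss-Kronecker curvature $K$ exactly when its index of relative nullity $\nu$, the dimension of the kernel of the shape operator, is everywhere positive. Where $\nu$ is constant, the Gauss parametrization of Dajczer and Gromoll \cite{DG} presents $f$ as the \textit{polar map} $\Psi(v,w)=w$ on the unit normal bundle of an immersion $g:V^{n-\nu}\rightarrow \Sp^{n+1}$. Local examples are therefore abundant, and the problem is to find the complete ones.

For $n=3$ the minimal examples have been studied in detail. The compact ones were described by de Almeida and Brito \cite{AB} and by Ramanathan \cite{R}. Let $S$ be the squared length of the second fundamental form. Hasanis, Savas-Halilaj and Vlachos \cite{HSV} proved that a complete minimal hypersurface of $\Sp^{4}$ with $\nu\equiv 1$ and bounded $S$ is given by the polar map of a superminimal surface, which is a sphere or a projective plane if $\inf S>0$. Totally geodesic points were later allowed in \cite{SH}, and higher codimension in \cite{DKSV}.

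Much less is known for $n\geq 4$. Let $\rho$ be the Radon-Hurwitz function, so that $\rho(2^{4a+b}k)=8a+2^{b}$ for $k$ odd and $0\leq b\leq 3$. For a complete hypersurface with constant nullity $0<\nu<n$, Ferus \cite{F1} showed that $\nu<\rho(n-\nu)$. Moreover, $n-\nu$ is even \cite{DG}, and a theorem of Adams, Lax and Phillips \cite{ALP} gives $\nu\leq\rho((n-\nu)/2)$. These restrictions come from linear algebra along a single leaf, and for each $\nu$ they leave infinitely many values of $n$. The basic examples are the \textit{Cartan minimal hypersurfaces}. They are the polar maps of the Veronese embeddings $\mathbb{FP}^{2}\rightarrow\Sp^{3\nu+1}$, where $\mathbb{F}=\R,\mathbb{C},\mathbb{H},\mathbb{O}$ and $\nu=\dim_{\R}\mathbb{F}$, and they have principal curvatures $\sqrt{3},0,-\sqrt{3}$, each of multiplicity $\nu$. Ishikawa \cite{I} proved that a compact \textit{homogeneous} hypersurface of real projective space with degenerate Gauss map is projectively equivalent to a hyperplane or to a Cartan hypersurface; see also \cite{IKM}.

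In this paper we show that, with no assumption of homogeneity or minimality, only the four projective planes occur.

\begin{theorem}
Let $f:M^{n}\rightarrow \Sp^{n+1}$ be an isometric immersion of a complete Riemannian manifold, with $S$ bounded and with constant index of relative nullity $\nu$, $0<\nu<n$. If $\nu=1$, assume that $f$ is injective. Then
\[
(n,\nu)=(3,1),\ (6,2),\ (12,4)\ \text{or}\ (24,8).
\]
Moreover, $M^{n}$ is compact, $f$ is an embedding, and $f$ is the polar map of an embedding $g:V\rightarrow\Sp^{n+1}$, where $V$ is diffeomorphic to $\RP^{2}$, $\mathbb{CP}^{2}$, $\mathbb{HP}^{2}$ or $\mathbb{OP}^{2}$, respectively.
\end{theorem}

In terms of the Gauss image, this is a real and smooth counterpart of Zak's classification of the Severi varieties \cite{Z}.

\begin{corollary}
Let $g:V^{r}\rightarrow\Sp^{r+k}$, $r\geq1$, $k\geq 3$, be an immersion of a compact manifold whose shape operator is nonsingular in every nonzero normal direction. Then $g$ is an embedding of $\mathbb{CP}^{2}$ in $\Sp^{7}$, of $\mathbb{HP}^{2}$ in $\Sp^{13}$, or of $\mathbb{OP}^{2}$ in $\Sp^{25}$.
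\end{corollary}

For minimal hypersurfaces we obtain two rigidity results, in which the nullity is not assumed to be constant. The first determines the embedded members of the family found in \cite{AB,R,HSV,SH}.

\begin{theorem}
Let $f:M^{3}\rightarrow \Sp^{4}$ be an injective minimal isometric immersion of a complete Riemannian manifold, with $K=0$ and $S$ bounded. Then $f(M^{3})$ is a great sphere or the Cartan minimal hypersurface.
\end{theorem}

\begin{theorem}
Let $f:M^{n}\rightarrow \Sp^{n+1}$ be a minimal isometric immersion of a complete Riemannian manifold, with $K=0$ and $S$ a positive constant. If $\nu$ is the minimum of the index of relative nullity, then $S\geq n+3\nu$. Equality holds if and only if $f(M^{n})$ is a Cartan minimal hypersurface.
\end{theorem}

For the hypersurfaces of Theorem 1, the last inequality reads $S\geq 2n$, which is the value predicted for the second gap in Chern's problem.

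\section{Preliminaries}

Manifolds are smooth and connected. Let $f:M^{n}\rightarrow\Sp^{n+1}\subset\R^{n+2}$ be an isometric immersion of a complete manifold, $\xi$ a local unit normal field and $A$ the shape operator. We regard tangent spaces as subspaces of $\R^{n+2}$.

By a \textit{ruling} of dimension $\nu$, $0<\nu<n$, we mean a smooth foliation of $M^{n}$ by $\nu$-dimensional totally geodesic leaves tangent to $\ker A$. We put $r=n-\nu$. Each leaf covers a great $\nu$-sphere, and $\xi$ is constant along it. If the nullity is a constant $\nu$, then $\ker A$ itself defines a ruling.

Suppose that $f$ is injective and has a ruling. A leaf $v$ is then the unit sphere of a $(\nu+1)$-dimensional subspace $N_{v}\subset\R^{n+2}$, and
\begin{equation}\label{disj}
N_{v}\cap N_{v'}=0\quad\text{for }v\neq v'.
\end{equation}
The map $v\mapsto N_{v}$ embeds small transversals into the Grassmannian. Hence the space of leaves $V$ is an $r$-dimensional manifold, and $M^{n}$ is the unit sphere bundle of a vector bundle $N\subset V\times\R^{n+2}$. The antipodal map $\tau$ of the fibres satisfies $f\circ\tau=-f$, so it is an isometry, and $\xi\circ\tau=\xi$. If $M^{n}$ is compact, then $\xi$ is globally defined and descends to a map $g:V\rightarrow\Sp^{n+1}$. We then have an orthogonal splitting
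\begin{equation}\label{split}
V\times\R^{n+2}=\R g\oplus N\oplus E,\qquad \operatorname{rank}E=r.
\end{equation}

Assume in addition that the nullity is equal to $\nu$ everywhere. Since $d\xi=-A$, the map $g$ is an immersion with tangent bundle $E$ and normal bundle $N$, and $f$ is its polar map. Let $\alpha$ be the second fundamental form of $g$ and $B_{w}$, $w\in N$, its shape operators. Differentiating $f$, viewed as a normal field of $g$, we get
\begin{equation}\label{inv}
B_{w}=(A_{x}|_{E})^{-1},\qquad w=f(x).
\end{equation}
So $B_{w}$ is nonsingular for all $w\neq0$. Equivalently,
\begin{equation}\label{onto}
\alpha(X,\cdot):E_{v}\rightarrow N_{v}\quad\text{is onto for all }X\neq 0 .
\end{equation}
Since $B_{-w}=-B_{w}$ and the leaves are connected, $r=2m$ is even, and $A$ has $m$ positive and $m$ negative eigenvalues. By \cite{ALP}, a linear space of real symmetric $2m\times 2m$ matrices whose nonzero elements are nonsingular has dimension at most $\rho(m)+1$. Thus
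\begin{equation}\label{alp}
\nu\leq\rho(m).
\end{equation}
Conversely, if all the shape operators $B_{w}$, $w\neq 0$, of an immersion $g$ are nonsingular, then its polar map is an immersion whose nullity leaves are the normal spheres. Hence the Corollary follows from Theorem 1.

For any complete hypersurface, injective or not, the nullity leaves are complete on the open set where the nullity attains its minimum $\nu$ \cite{F2}. If $0<\nu<n$, the conclusions of the last paragraph hold along each of these leaves, with $V$ replaced by a small transversal.

We use the same letter for a bundle or a cohomology class and for its pullbacks. Homology and cohomology have coefficients in $\Z_{2}$ unless others are indicated.

\section{Proof Of The Theorems}

We first prove compactness and embeddedness. Embeddedness then determines the form of the cohomology ring of $V$, and $K$-theory bounds its dimension.

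For compact manifolds, the first lemma is a case of the connectedness principle of Fang, Mendon\c{c}a and Rong \cite{FMR}, which goes back to an idea of Frankel.

\begin{lemma}
Let $f:M^{n}\rightarrow\Sp^{n+1}$ be a complete hypersurface with $S$ bounded. Suppose that $n=2m+\nu$ with $\nu\geq2$, and that at every point $A$ has at most $m$ positive and at most $m$ negative eigenvalues. Then $M^{n}$ is compact and $(\nu-1)$-connected, and $f$ is an embedding.
\end{lemma}

\begin{proof}
Consider the function $F(x,x')=\langle f(x),f(x')\rangle$ on $M\times M$. Marking objects at $x'$ with a prime, its Hessian on the vector $(X,X')$ is
\[
2\langle X,X'\rangle-F\,(|X|^{2}+|X'|^{2})+\langle\xi,f'\rangle\langle AX,X\rangle+\langle\xi',f\rangle\langle A'X',X'\rangle .
\]
Take a critical point with $F<1$. If $f'=-f$, the Hessian is positive definite on $T_{x}M\oplus0$. Otherwise both tangent spaces are equal to $\{f,f'\}^{\perp}$. Each of the last two terms is nonnegative on a subspace of codimension at most $m$. So the Hessian is at least $2(1-F)|X|^{2}$ on a $\nu$-dimensional space of vectors $(X,X)$.

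This argument involves only the algebraic data $(f,f',\xi,\xi',A,A')$, and our hypotheses confine these data to a compact set on which it applies. Hence, given a regular value $c\in(-1,1)$ of $F$, there is $\kappa>0$ with the following property: at any point where $F\leq c$ and $|\nabla F|\leq\kappa$, we have $\Hess F\geq\kappa$ on some $\nu$-dimensional subspace.

The manifold $M\times M$ is complete and has bounded curvature. So it carries a smooth proper function $\psi\geq0$ with bounded gradient and Hessian \cite{T}. After scaling, both have norm at most $\kappa/2$. Put $W=\{F\leq c\}$ and $G=\psi-F$. After a small perturbation of $\psi$, which keeps both norms below $\kappa$, the functions $G$ and $G|_{\partial W}$ are Morse, and $G$ has no critical point on $\partial W$.

The function $G$ is proper and bounded below. By Morse theory for manifolds with boundary (see \cite{L}), $W$ is obtained from $\partial W$, up to homotopy, by attaching cells of two kinds. An interior critical point of index $i$ gives an $i$-cell. A critical point of $G|_{\partial W}$ of index $i$, at which $\nabla G$ points outward, gives an $(i+1)$-cell. In the first case $\nabla F=\nabla\psi$, and so $i\geq\nu$. In the second case $\nabla\psi=(1+\mu)\nabla F$ with $\mu>0$, and the Hessian of $G|_{\partial W}$ is the restriction of $\Hess\psi-(1+\mu)\Hess F$. So $i\geq\nu-1$. Thus all cells have dimension at least $\nu$, and the pair $(M\times M,\{F\geq c\})$ is $(\nu-1)$-connected. In particular, $\{F\geq c\}$ is connected.

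Geodesics of $M$ have bounded curvature in $\R^{n+2}$. Hence, for every small $\varepsilon>0$, the equality $d(x,x')=\varepsilon$ implies $|f(x)-f(x')|\geq\varepsilon/2$. Choose $c$ with $2-2c<\varepsilon^{2}/4$. The connected set $\{F\geq c\}$ contains the diagonal and misses $\{d=\varepsilon\}$. Therefore
\[
|f(x)-f(x')|^{2}\leq2-2c\quad\Longrightarrow\quad d(x,x')<\varepsilon .
\]
It follows that $f$ is injective and that $M$ is totally bounded, hence compact. For small $\varepsilon$, the set $\{F\geq c\}$ lies in a tubular neighbourhood of the diagonal. So the diagonal map $\pi_{i}(M)\rightarrow\pi_{i}(M)\times\pi_{i}(M)$ is onto for $i<\nu$, which means that $\pi_{i}(M)=0$.
\end{proof}

\begin{lemma}
If a complete injective hypersurface with $S$ bounded has a ruling, then it is compact.
\end{lemma}

\begin{proof}
Since $S$ is bounded, there are $\varepsilon,\sigma>0$ such that, for every $x\in M$, the map
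\[
(p,s)\mapsto\cos s\,f(p)+\sin s\,\xi(p)
\]
is a diffeomorphism from $\{d(p,x)<2\varepsilon,\ |s|<\varepsilon\}$ onto its image, and the image of the part where $d(p,x)<\varepsilon$ contains the $\sigma$-ball about $f(x)$.

Suppose that $M$ is not compact. The leaves have diameter $\pi$, so there are infinitely many leaves at mutual distance greater than $\varepsilon$. Two of them contain unit speed closed geodesics $\gamma_{1},\gamma_{2}$ such that $f\circ\gamma_{1}$ and $f\circ\gamma_{2}$ are $\sigma$-close. Write
\[
f(\gamma_{2}(\theta))=\cos s(\theta)\,f(p(\theta))+\sin s(\theta)\,\xi(p(\theta)),\qquad d(p(\theta),\gamma_{1}(\theta))<\varepsilon,
\]
where $\xi$ extends a constant unit normal along $\gamma_{1}$. The function $s$ is continuous. From $f\circ\tau=-f$, $\xi\circ\tau=\xi$ and uniqueness, we get $s(\theta+\pi)=-s(\theta)$. Hence $s$ vanishes at some $\theta$. There $f(\gamma_{2}(\theta))=f(p(\theta))$ and $\gamma_{2}(\theta)\neq p(\theta)$, a contradiction.
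\end{proof}

In Lemmas 3 to 6, $M^{n}\subset\Sp^{n+1}$ is a compact embedded hypersurface with a ruling of dimension $\nu$. The quotient $P=M/\tau$ is an embedded hypersurface of $\RP^{n+1}$, and it is also the projective bundle of $N$. Let $\ell$ be the tautological line bundle and $t=w_{1}(\ell)$. By the Leray-Hirsch theorem, $H^{*}(P)$ is a free $H^{*}(V)$-module with basis $1,t,\dots,t^{\nu}$, and
\begin{equation}\label{LH}
t^{\nu+1}=w_{1}(N)t^{\nu}+\dots+w_{\nu+1}(N).
\end{equation}
The normal bundle of $P$ in $\RP^{n+1}$ is $\operatorname{Hom}(\ell,\R g)\cong\ell$.

\begin{lemma}
We have $t^{n}\neq0$ in $H^{*}(P)$. Moreover, there are $d\in\{\nu,\nu+1\}$ and $a\in H^{d}(V)$ such that, with $h=r/d$,
\[
H^{*}(V)=\Z_{2}[a]/(a^{h+1}),\qquad ta=t^{d+1},\qquad w(N)=1+a .
\]
\end{lemma}

\begin{proof}
Let $j:P\rightarrow\RP^{n+1}$ be the inclusion and $j_{!}$ its Gysin map. The self-intersection formula gives $j^{*}j_{!}u=tu$. Hence
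\begin{equation}\label{key}
tu\in\{0,t^{i+1}\}\quad\text{for every }u\in H^{i}(P).
\end{equation}
Since $t\neq0$ on $P$, we have $j_{!}1\neq0$. So $P$ is homologous to a hyperplane, and $t^{n}\neq0$.

Multiplication by $t$ is injective on $H^{*}(V)$. By \eqref{key}, each $H^{i}(V)$ has at most one nonzero element $a_{i}$, and $ta_{i}=t^{i+1}$. Let $I$ be the set of $i$ with $H^{i}(V)\neq0$. If $i,k\in I$ and $i+k\leq r$, then $ta_{i}a_{k}=t^{i+k+1}\neq0$, so $a_{i}a_{k}=a_{i+k}$. By Poincar\'e duality, $I$ is invariant under $i\mapsto r-i$. Hence, if $i\leq k$ belong to $I$, so does $k-i=r-((r-k)+i)$. Thus $I$ consists of the multiples in $[0,r]$ of its least positive element $d$, and $a=a_{d}$ generates $H^{*}(V)$.

The relation $ta=t^{d+1}$ and the independence of $1,t,\dots,t^{\nu}$ give $d\geq\nu$. Since $t^{\nu+1}\neq0$, equation \eqref{LH} gives $w(N)\neq1$, and so $d\leq\nu+1$. If $d=\nu+1$, then $w(N)=1+a$ is the only possibility. If $d=\nu$, it follows by comparing \eqref{LH} with $t^{\nu+1}=at$.
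\end{proof}

The case $d=\nu+1$ does occur, for a great sphere ruled by a Hopf fibration. It is excluded once the shape operator is nondegenerate across the leaves.

\begin{lemma}
If the nullity is equal to $\nu$ everywhere, then $d=\nu$, and both $\nu$ and $h+2$ are powers of two.
\end{lemma}

\begin{proof}
By \eqref{split}, $w(E)=1+a+\dots+a^{h}$. In particular, $w_{r}(E)\neq0$ in $H^{*}(P)$. Over $M$ we have $E=E_{+}\oplus E_{-}$, where $E_{\pm}$ are the positive and negative spectral subspaces of $B_{w}$, both of rank $m$. Since $\tau^{*}E_{+}=E_{-}$, the bundle $E$ over $P$ is the direct image of $E_{+}$ under the double covering $M\rightarrow P$. Hence $w_{r}(E)$ is the multiplicative transfer of $w_{m}(E_{+})$ (see \cite{FM}). That is, it is the pullback of the external Steenrod square of $w_{m}(E_{+})$ by the equivariant map $x\mapsto(x,\tau x)$. So $w_{m}(E_{+})\neq0$ in $H^{m}(M)$. If $d=\nu+1$, however, $a$ is the Euler class of $N$, and the Gysin sequence gives $H^{i}(M)=0$ for $0<i<n$. Therefore $d=\nu$.

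By Wu's formula, the first nonzero Stiefel-Whitney class of positive degree of any bundle lies in a degree which is a power of two. Thus $\nu$ is a power of two. Next, the map $w\otimes X\mapsto B_{w}X$ is an isomorphism
\begin{equation}\label{iso}
\ell\otimes E\cong E\quad\text{over }P.
\end{equation}
Hence $\sum_{i=0}^{h}a^{i}(1+t)^{\nu(h-i)}=\sum_{i=0}^{h}a^{i}$. Multiply by $t$ and use $ta^{i}=t^{i\nu+1}$. Since $t^{r+1}\neq0$, we obtain the following identity of polynomials over $\Z_{2}$ in the variable $y=t^{\nu}$:
\[
(1+y)^{h+1}+y^{h+1}=\sum_{i=0}^{h}y^{i}(1+y)^{h-i}=\sum_{i=0}^{h}y^{i}.
\]
So all the binomial coefficients $\binom{h+1}{i}$ are odd, and $h+2$ is a power of two.
\end{proof}

It remains to rule out $h=6,14,30,\dots$. For this we use the $\gamma$-operations, as in Atiyah's non-immersion theorems \cite{At}.

\begin{lemma}
If the nullity is equal to $\nu$ everywhere, then $h=2$. Consequently $n=3\nu$ and $\nu\in\{1,2,4,8\}$.
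\end{lemma}

\begin{proof}
Suppose first that $\nu=1$ and $h>2$. Then $m=h/2$ is odd. The class $a=w_{1}(V)=w_{1}(N)$ defines a double covering $\widetilde{V}$ of $V$, over which $E$ and $N$ are orientable. By the Gysin sequence, $\widetilde{V}$ is a $\Z_{2}$-homology sphere, hence a rational homology sphere, of even dimension $r>2$. So the rational Euler class of $N$ vanishes, and $H^{*}(\widetilde{V};\mathbb{Q})$ injects into the rational cohomology of the circle bundle of $N$ over $\widetilde{V}$. Over this circle bundle, the automorphism of $E$ which equals $\pm1$ on $E_{\pm}$ reverses orientation. Hence the rational Euler class of $E$ vanishes. This contradicts $\chi(\widetilde{V})=2$.

Now let $\nu\geq2$ and write $n+\nu=\nu(h+2)=2^{c}$. Let $\varphi$ be the number of integers in $[1,n]$ which are congruent to $0,1,2$ or $4$ modulo $8$. Since $n$ is even, $\varphi\geq n/2$. According to Adams \cite{Ad},
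\[
KO(\RP^{n})=\Z[\ell]/\big(\ell^{2}-1,\ 2^{\varphi}(\ell-1)\big),
\]
so $\ell\mapsto-1$ defines a ring homomorphism $KO(\RP^{n})\rightarrow\Z/2^{\varphi+1}$.

The inclusion $j$ is homotopic to a map $p:P\rightarrow\RP^{n}$. This map has odd degree, because $t^{n}\neq0$. Both $TP$ and $p^{*}T\RP^{n}$ have class $(n+1)\ell-1$ in $KO(P)$, so the stable normal bundle of $p$ can be framed. The Pontryagin-Thom construction then gives a $KO(\RP^{n})$-linear Gysin map $p_{!}:KO(P)\rightarrow KO(\RP^{n})$. The rank of $p_{!}1$ is a signed count of the preimages of a regular value, and so it is odd. Composing the two maps, we get an additive map
\[
\Theta:KO(P)\rightarrow\Z/2^{\varphi+1},\qquad\Theta(\ell u)=-\Theta(u),\qquad\Theta(1)\ \text{odd}.
\]
Over $P$, write $N=\ell\oplus N'$, where $N'$ has rank $\nu$. From \eqref{split} and \eqref{iso} we obtain
\begin{equation}\label{KO}
\ell N'-N'=(n+2)(\ell-1)\quad\text{in }KO(P).
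\end{equation}

If $\nu=2$, then $N$ is orientable and $\det N'\cong\ell$. As $N'$ has rank two, it follows that $\ell\otimes N'\cong N'$. Applying $\Theta$ to \eqref{KO}, we see that $2^{\varphi}$ divides $n+2=2^{c}$. Thus $c\geq2^{c-1}-1$, so $c\leq3$ and $h=2$.

Let $\nu\geq4$ and put $q=n+2$. The total $\gamma$-operation $\gamma_{s}$ takes sums to products, and $\gamma_{s}(\ell-1)=1+s(\ell-1)$. For a bundle $D$ of rank $\nu$, the series $\gamma_{s}(D-\nu)$ is a polynomial in $s$ of degree at most $\nu$, with constant term $1$. By \eqref{KO},
\[
\gamma_{s}(\ell N'-\nu)=(1+s(\ell-1))^{q}\,\gamma_{s}(N'-\nu).
\]
Apply $\Theta$ to the coefficients. We obtain $\beta\in\Z[s]$ of degree at most $\nu$, with $\beta(0)$ odd, such that the coefficient of $s^{i}$ in $(1-2s)^{q}\beta(s)$ is divisible by $2^{\varphi+1}$ for all $i>\nu$. Write
\[
2^{\nu}\beta(s)=\sum_{k=0}^{\nu}b_{k}(1-2s)^{k},\qquad b_{k}\in\Z .
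\]
Since $\sum b_{k}=2^{\nu}\beta(0)$, some $b_{l}$ is not divisible by $2^{\nu+1}$. For $i>\nu$, the integer $(-2)^{i}\sum_{k}b_{k}\binom{q+k}{i}$ is divisible by $2^{\varphi+\nu+1}$. Hence
\begin{equation}\label{cong}
\sum_{k=0}^{\nu}b_{k}\,R(q+k)\equiv0\pmod{2^{\varphi-\nu}}
\end{equation}
for $R(y)=\binom{y}{i}$ with $\nu+1\leq i\leq2\nu+1$. The integer combinations of these polynomials are exactly the integer-valued polynomials of degree at most $2\nu+1$ which vanish at $0,1,\dots,\nu$. So \eqref{cong} holds for
\[
R(y)=\binom{y}{\nu+1}\binom{y-q}{l}\binom{q+\nu-y}{\nu-l}.
\]
For this choice only the term $k=l$ survives, and $2^{\varphi-\nu}$ divides $b_{l}\binom{q+l}{\nu+1}$. A prime power dividing $\binom{q+l}{\nu+1}$ is at most $q+l\leq2^{c}+2$. We conclude that $\varphi-\nu\leq\nu+c$, and therefore
\[
c\geq\frac{n}{2}-2\nu=2^{c-1}-\frac{5\nu}{2}.
\]
If $h\geq6$, then $\nu\leq2^{c-3}$ and $c\geq5$. The last inequality gives $c\geq3\cdot2^{c-4}$, which is false. Hence $h=2$.

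Finally, $h=2$ means that $m=\nu$. Then \eqref{alp} reads $\nu\leq\rho(\nu)$, which holds only for $\nu=1,2,4,8$.
\end{proof}

Keep the assumption that the nullity is constant. For $v\in V$, let $\eta_{v}:V\rightarrow N_{v}$ be the orthogonal projection of $g$ to the fixed space $N_{v}$. By \eqref{disj}, at any point $v'\neq v$ the vector $\eta_{v}(v')$ and the image of $d\eta_{v}$ together span $N_{v}$. Hence the zeros of $\eta_{v}$ other than $v$ are transversal, and away from the zeros
\[
\Phi_{v}=\eta_{v}/|\eta_{v}|
\]
is a submersion into $\Sp^{\nu}$. In normal coordinates at $v$ we have
\begin{equation}\label{taylor}
\eta_{v}(X)=\tfrac12\alpha(X,X)+O(|X|^{3}).
\end{equation}
If $\alpha(X,X)\neq0$ for all $X\neq0$, then \eqref{onto} and \eqref{taylor} show that $\Phi_{v}$ restricts to a submersion on each small sphere about $v$.

\begin{lemma}
If the nullity is equal to $\nu$ everywhere, then $v$ is the only zero of $\eta_{v}$, for every $v\in V$. In particular, $g$ is an embedding.
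\end{lemma}

\begin{proof}
Let $\nu=1$. By Lemmas 3 to 5, $V=\RP^{2}$. The map in \eqref{onto} is now an isomorphism, so $\alpha(X,X)\neq0$ for $X\neq0$. Thus $\eta_{v}$ has finitely many zeros, and the line field $\ker d\Phi_{v}$ is transversal to small circles about each of them. Each zero therefore has index one. By the Poincar\'e-Hopf theorem, their number is $\chi(V)=1$.

Let $\nu\geq2$. Fix $v_{0}\in V$, and put $b=g(v_{0})$ and $Z=\{v:b\perp N_{v}\}$. We must show that $Z=\{v_{0}\}$. The set $Z_{0}=\{v:g(v)=\pm b\}\subset Z$ is finite; let $k\geq1$ be its cardinality. The set $Z$ is the zero set of the section $b^{\perp}$ of $N$, whose covariant derivative is $-\alpha(b^{\top},\cdot)$. By \eqref{onto}, $Z\setminus Z_{0}$ is empty or a submanifold of dimension $\nu-1$. In particular, the \v{C}ech group $\check{H}^{\nu}(Z)$ vanishes. We have $H_{\nu\pm1}(V)=0$ and $H_{i}(V,V\setminus Z)\cong\check{H}^{2\nu-i}(Z)$. Hence
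\begin{equation}\label{dual}
H_{\nu-1}(V\setminus Z)=0,\qquad\dim H_{\nu}(V\setminus Z)=1+\dim\check{H}^{\nu-1}(Z).
\end{equation}

Consider the function $u=\langle f,b\rangle$ on $M$, whose Hessian is $-uI+\langle\xi,b\rangle A$. Its critical points at level zero form the $k$ leaves in $Z_{0}$, and these are nondegenerate critical spheres of index and coindex $\nu$. For small $\varepsilon>0$, put $M_{\pm}=\{u\geq\pm\varepsilon\}$. Then
\[
H_{\nu}(M_{-},M_{+})=\Z_{2}^{k},\qquad H_{\nu+1}(M_{-},M_{+})=0 .
\]
At a critical point with $u<0$, the Hessian is positive definite on a subspace of dimension $2\nu$. After perturbing $u$ to a Morse function there, we see that $M$ is obtained from $M_{-}$ by attaching cells of dimension at least $2\nu\geq\nu+2$. So $H_{\nu}(M_{-})=H_{\nu}(M)=\Z_{2}^{2}$, by the Gysin sequence. Finally, $M_{+}$ is homotopy equivalent to $\{u>0\}$, which is a bundle of open hemispheres over $V\setminus Z$. In view of \eqref{dual}, the sequence of the pair $(M_{-},M_{+})$ becomes
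\[
0\rightarrow H_{\nu}(V\setminus Z)\rightarrow\Z_{2}^{2}\rightarrow\Z_{2}^{k}\rightarrow0 .
\]
Thus $1+\dim\check{H}^{\nu-1}(Z)=2-k$. It follows that $k=1$ and that
\[
H^{\nu-1}_{c}(Z\setminus\{v_{0}\})=\check{H}^{\nu-1}(Z)=0 .
\]
Hence the $(\nu-1)$-dimensional manifold $Z\setminus\{v_{0}\}$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemmas 1 and 2, $M^{n}$ is compact and embedded. Lemmas 5 and 6 give all the assertions except the diffeomorphism type of $V$. For $\nu=1$ we have already seen that $V=\RP^{2}$. For $\nu\geq2$, Lemma 1 and the homotopy sequence of $M\rightarrow V$ show that $V^{2\nu}$ is $(\nu-1)$-connected. Hence $H^{*}(V;\Z)=\Z[x]/(x^{3})$ with $\deg x=\nu$.

Let $\nu=2$. If $\alpha(X,X)=0$ for some $X\neq0$ at $v$, then \eqref{onto}, \eqref{taylor} and the implicit function theorem give other zeros of $\eta_{v}$ near $v$, contrary to Lemma 6. So, by Ehresmann's theorem, $\Phi_{v}$ makes the complement $V_{0}$ of a small open ball about $v$ a bundle over $\Sp^{2}$. The fibre $\Sigma$ is a compact connected surface, and $\partial\Sigma$ is a circle because $\partial V_{0}=\Sp^{3}$. Since $V_{0}$ is simply connected, the map $\pi_{2}(\Sp^{2})\rightarrow\pi_{1}(\Sigma)$ is onto. This map factors through $\pi_{1}(\partial\Sigma)$, so $\Sigma$ is a disc. Thus $V_{0}$ is the disc bundle with Euler number $\pm1$. Every diffeomorphism of $\Sp^{3}$ extends over the ball \cite{Ce}, and so $V$ is diffeomorphic to $\mathbb{CP}^{2}$.

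Let $\nu=4$ or $8$, and orient $V$ so that $x^{2}[V]=1$. Write the total Pontryagin class as $p(V)=1+cx+c'x^{2}$. By Eells and Kuiper \cite{EK} and Kramer and Stolz \cite[Corollary B]{KS}, a simply connected manifold of dimension $8$ or $16$ with this cohomology is determined up to diffeomorphism by the number $c^{2}$. We compute this number.

Let $e\in H^{\nu}(M;\Z)$ be the Euler class of the tangent bundle of the leaves. It takes the value $2$ on a leaf, and $\tau^{*}e=-e$. By \eqref{split},
\[
e^{2}=p_{\nu/2}(N)=(c^{2}-c')x^{2}.
\]
The group $H^{\nu}(M;\Z)$ is free of rank two, and its $\tau$-invariant part is $\Z x$. Since $\xi\circ\tau=\xi$, the antipodal map interchanges the two compact domains $U$ and $-U$ bounded by $M$. By the Mayer-Vietoris sequence, $H^{\nu}(M;\Z)$ has a basis $\delta,\tau^{*}\delta$, where $\delta$ extends over $U$. Then $\delta+\tau^{*}\delta=\pm x$ and $\delta$ takes the value $\pm1$ on a leaf, so that $2\delta=\pm x\pm e$. Because $M=\partial U$, we have
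\[
0=8\delta^{3}=\pm(3+c^{2}-c')\,x^{2}e .
\]
Hence $c'=c^{2}+3$. The signature theorem gives $7c'-c^{2}=45$ for $\nu=4$, and $381c'-19c^{2}=14175$ for $\nu=8$. So $c^{2}=4$ and $c^{2}=36$, respectively. These are the values for $\mathbb{HP}^{2}$ and $\mathbb{OP}^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Assume that $f$ is not totally geodesic. Since $S$ is bounded, the Omori-Yau maximum principle holds on $M^{3}$. Under this condition, the following is shown in \cite[proof of Theorem 1]{DKSV}, which extends \cite{HSV,SH}. The nullity line field extends analytically over the totally geodesic points, and a local unit section $T$ satisfies $\nabla_{X}T=\pm JX$ for $X\perp T$, where $J$ is the rotation by $\pi/2$. So $T$ is a Killing field and defines a ruling. By Lemmas 2 and 3, $M^{3}$ is compact and $V$ is $\Sp^{2}$ or $\RP^{2}$.

The metric descends to $V$, and by O'Neill's formula its Gaussian curvature is $4-S/2$. The map $g$ is a branched minimal immersion with conformal factor $S/2$. The fibres of $M^{3}\rightarrow V$ have length $2\pi$, and the curvature of the connection $T^{\perp}$ is twice the area element. So the Euler number $e$ of this circle bundle satisfies $\pi|e|=\operatorname{Area}(V)>0$. The Gauss-Bonnet theorem gives
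\begin{equation}\label{area}
0<\operatorname{Area}(g)=4\pi|e|-2\pi\chi(V).
\end{equation}

If $V=\Sp^{2}$, then $H_{1}(M^{3};\Z)$ is cyclic of order $|e|$. For a compact hypersurface embedded in $\Sp^{4}$, the torsion of this group is a sum of two isomorphic groups \cite{H}. Hence $|e|=1$, which contradicts \eqref{area}. So $V=\RP^{2}$. By Crisp and Hillman \cite{CH}, a circle bundle over $\RP^{2}$ with orientable total space embeds in $\Sp^{4}$ only if $|e|=2$. Thus $\operatorname{Area}(g)=6\pi$.

We finish with the argument of Li and Yau \cite{LY}. Give $V$ the conformal metric of curvature $1/3$, which has area $6\pi$ and first eigenvalue $2$. There is a conformal transformation $\Gamma$ of $\Sp^{4}$ such that $\Gamma\circ g$ has mean value zero. A conformal transformation does not increase the area of a compact branched minimal surface, because $\int(1+|H|^{2})$ is conformally invariant. Therefore
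\[
12\pi\leq\int_{V}|d(\Gamma\circ g)|^{2}=2\operatorname{Area}(\Gamma\circ g)\leq2\operatorname{Area}(g)=12\pi .
\]
So the components of $\Gamma\circ g$ are first eigenfunctions. Hence $\Gamma\circ g$ is a minimal isometric immersion of curvature $1/3$, that is, the Veronese surface. Since $g$ and $\Gamma\circ g$ are both minimal, the gradient of the conformal factor of $\Gamma$ is tangent to $g$. If $\Gamma$ were not an isometry, this would give a nonzero vector orthogonal to every $N_{v}$, and $f$ would be totally geodesic. Thus $g$ is the Veronese surface and $f(M^{3})$ is the Cartan minimal hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Since $S$ is constant, Simons' identity gives $|\nabla A|^{2}=S(S-n)$. We work on the open set where the nullity is $\nu$. The tensor $\nabla A$ is symmetric, and it vanishes when two of its arguments lie in $\ker A$. Let $T_{1},\dots,T_{\nu}$ be an orthonormal basis of $\ker A$, and let $\nabla^{E}A$ be the restriction of $\nabla A$ to $E\times E\times E$. Then
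\begin{equation}\label{simons}
S(S-n)=3\sum_{i}|\nabla_{T_{i}}A|^{2}+|\nabla^{E}A|^{2}.
\end{equation}
Along a leaf, $E$ is a fixed subspace of $\R^{n+2}$, and its constant vectors are parallel. By \eqref{inv}, $A$ is the odd function $w\mapsto B_{w}^{-1}$ on $\Sp^{\nu}$, and $\nabla_{T_{i}}A$ are its ordinary derivatives. The first eigenvalue of $\Sp^{\nu}$ is $\nu$, so the mean value of $\sum_{i}|\nabla_{T_{i}}A|^{2}$ is at least $\nu S$. Averaging \eqref{simons}, we get $S\geq n+3\nu$.

If equality holds, then $\nabla^{E}A=0$. Hence the functions $\tr A^{k}$ have zero derivative along $E$. We claim that $E$ and the brackets of its sections span the tangent space at each point. Otherwise there is a local section $T$ of $\ker A$, nonzero at the point, for which the $E$-component of $X\mapsto\nabla_{X}T$ is a symmetric operator on $E$ there. This operator is $B_{T}B_{w}^{-1}$. A real eigenvalue $\mu$ would make $B_{T-\mu w}$ singular, which proves the claim.

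So the principal curvatures are constant on an open set, and by analyticity $f$ is isoparametric. By M\"unzner's theorem, the distinct principal curvatures are $\cot(\theta+i\pi/k)$, $0\leq i<k$, where $0<\theta<\pi/k$ and $k\in\{1,2,3,4,6\}$. One of them vanishes, so $k$ is odd, and $k=3$ since $S>0$. By Cartan's classification, $f(M^{n})$ is a Cartan minimal hypersurface (see \cite{CR} for both results). Conversely, these hypersurfaces have $S=6\nu=n+3\nu$.
\end{proof}

\noindent\textbf{Remark.} All four cases of Theorem 1 occur, and the conclusion cannot be improved to congruence or projective equivalence. Indeed, nonsingularity of the shape operators is an open condition, so the polar map of any $C^{2}$-small perturbation of a Veronese embedding satisfies the hypotheses. Nor can constant nullity be weakened to $K=0$. A transversal section of the six-dimensional Cartan hypersurface by a great sphere is a compact embedded hypersurface of $\Sp^{6}$ with $K=0$ which is not totally geodesic.

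\medskip

Two questions are left open by our arguments. \textit{Is a minimal hypersurface as in Theorem 1, with $n=6$, $12$ or $24$, necessarily a Cartan minimal hypersurface? Does there exist, for some $n\geq5$, a compact immersed hypersurface of $\Sp^{n+1}$ with $\nu\equiv1$?} By Theorem 1, an example for the second question would not be injective.

\end{document}
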